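\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hol}{\textnormal{H\"ol}}

\begin{document}

\title[H\"older exponents of complex Takagi functions: a short proof]
{A Short Proof of the Formula for the Pointwise H\"older Exponents of
the Complex Analogues of the Takagi Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the probability of tending to one of several minimal sets of a
hyperbolic random system of rational maps with the separating condition.
Jaerisch and Sumi proved that all non-trivial linear combinations $C$ of
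partial derivatives of $T$ in the probability parameters have the same
pointwise H\"older exponents, and they expressed these exponents by ergodic
sums. We give a short proof of their theorem under the same hypotheses. The
difficult inequality comes from one identity, which recovers an increment of
$T$ from finitely many increments of $C$, with coefficients that depend neither
on the point nor on the scale.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper is about the regularity of functions which arise from the random
iteration of rational maps on the Riemann sphere $\Chat$. Random complex
dynamics goes back to J.~E.~Forn\ae ss and N.~Sibony (\cite{FS}), and the
foundations of the dynamics of rational semigroups can be found in the work of
A.~Hinkkanen and G.~J.~Martin (\cite{HM}). H.~Sumi (\cite{S11}) showed that the
probability of tending to a minimal set can be a complex counterpart of
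Lebesgue's singular function. On the interval, differentiating Lebesgue's
singular function in its parameter produces the Takagi function (\cite{HY}).
The same operation leads to the complex analogues of the Takagi function
(\cite{S13}).

We work in the setting of J.~Jaerisch and H.~Sumi (\cite{JS17}). Let $s\ge1$ and
$I:=\{1,\dots,s+1\}$. Let $f_i$, $i\in I$, be rational maps of degree at least
two, and let $G$ be the semigroup which they generate under composition. The
Fatou set $F(G)$ is the largest open set on which $G$ is equicontinuous for the
spherical distance $d$, and $J:=\Chat\setminus F(G)$ is the Julia set. The
postcritical set $P(G)$ is the closure of the set of all critical values of
elements of $G$. Our standing assumptions are as follows.
\begin{itemize}
\item[(1)] (Hyperbolicity) $P(G)\subset F(G)$.
\item[(2)] (Separating condition) The sets $f_i^{-1}(J)$, $i\in I$, are pairwise
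disjoint.
\item[(3)] $G$ has at least two minimal sets. A minimal set is a non-empty
compact set which is the closure of $\{g(z):g\in G\}$ for each of its points $z$.
\end{itemize}
Many such systems are constructed in \cite[Section 2]{JS17}.

Fix a minimal set $L$. Let $W:=\{\vec x\in(0,1)^s:x_1+\dots+x_s<1\}$, and for
$\vec x\in W$ put $x_{s+1}:=1-x_1-\dots-x_s$. For $\omega\in I^\N$ write
$f_{\omega|k}:=f_{\omega_k}\circ\dots\circ f_{\omega_1}$. We define
$T_{\vec x}(z)$ to be the probability that $d(f_{\omega|k}(z),L)\to0$, when the
letters $\omega_k$ are independent and take the value $i$ with probability $x_i$.
By \cite{S13}, $T_{\vec x}$ depends real-analytically on $\vec x$. Fix
$\vec p\in W$ and, in multi-index notation, put
\[
C_{\vec n}(z):=\partial_{\vec x}^{\vec n}\,T_{\vec x}(z)\big|_{\vec x=\vec p},
\qquad \vec n\in\N_0^s,\ z\in\Chat .
\]
A finite sum $C=\sum_{\vec n}\beta_{\vec n}C_{\vec n}$ with $\beta_{\vec n}\in\C$
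is called \emph{non-trivial} if some $\beta_{\vec n}$ is non-zero. Its pointwise
H\"older exponent at $z$ is
\[
\Hol(C,z):=\sup\Big\{t\ge0:\limsup_{\zeta\to z,\ \zeta\ne z}
\frac{|C(\zeta)-C(z)|}{d(\zeta,z)^t}<\infty\Big\}.
\]

To state the theorem, let $\sigma$ be the shift on $I^\N$ and let
$\tilde f(\omega,z):=(\sigma\omega,f_{\omega_1}(z))$ be the skew product on
$I^\N\times\Chat$. Let $J_\omega$ be the set of points having no neighbourhood on
which $(f_{\omega|k})_{k}$ is equicontinuous, and let $J(\tilde f)$ be the closure
of $\bigcup_\omega\{\omega\}\times J_\omega$. On $J(\tilde f)$ we consider
\[
\tilde\varphi(\omega,z):=-\log\|f_{\omega_1}'(z)\|,\qquad
\tilde\psi(\omega,z):=\log p_{\omega_1},
\]
where the derivative is measured in the spherical metric. Ergodic sums are
written $S_k\tilde u:=\sum_{j=0}^{k-1}\tilde u\circ\tilde f^j$. Our purpose is to
give a short proof of the main result of \cite{JS17}.

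\begin{thm}[{Jaerisch and Sumi, \cite[Theorem 1.1]{JS17}}]\label{thm:main}
If $C=\sum_{\vec n}\beta_{\vec n}C_{\vec n}$ is non-trivial and
$(\omega,z)\in J(\tilde f)$, then
\begin{equation}\label{eq:main}
\Hol(C,z)=\liminf_{k\to\infty}
\frac{S_k\tilde\psi(\omega,z)}{S_k\tilde\varphi(\omega,z)}.
\end{equation}
\end{thm}

The exponents of $C_{\vec 0}=T_{\vec p}$ had been studied in \cite{S11,JS15}, and
Theorem \ref{thm:main} carries the multifractal analysis of \cite{JS15} over to
every non-trivial $C$. For related results on the real line see
\cite{AK,JS20,ADKOZ}.

The difficulty lies in the inequality ``$\le$'', for which one has to rule out
cancellation in the increments of $C$. The only earlier proof known to us is that
of \cite{JS17}. There the functional equation of $T_{\vec x}$ is first
differentiated and then iterated, which gives a matrix cocycle. Its entries are
computed combinatorially, pairs of points are constructed whose increments grow at
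prescribed rates, and a Vandermonde-type determinant estimate shows that certain
vectors of increments are linearly independent
(\cite[Lemmas 4.8--4.10, Proposition 4.11]{JS17}). A compactness argument then
bounds the increments of $C$ from below along a subsequence of scales
(\cite[Lemma 5.2]{JS17}).

Our proof needs none of these steps, because we differentiate only at the end.
Regard an increment $T_{\vec x}(a)-T_{\vec x}(b)$ near $J$ as a function of
$\vec x$. Pulling the pair $(a,b)$ back by $f_i$ multiplies this function by
$x_i$. By forming linear combinations of pull-backs we can therefore multiply it by
any polynomial $Q(\vec x)$ we like. We take for $Q$ a monomial in $\vec x-\vec p$
which matches a derivative of highest order in $C$. When we now differentiate at
$\vec p$, all derivatives must fall on $Q$, and only an increment of $T_{\vec p}$
remains. This is identity \eqref{eq:key} below. It gives a lower bound at every
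point of $J$ and every scale, with one constant.

\begin{rem}
For $s=1$ and $C=C_1$ the mechanism is the formula $(xh)'(p)-p\,h'(p)=h(p)$. For
the classical Takagi function this is the familiar fact that its slopes over
consecutive nested dyadic intervals differ by $\pm1$, on which the standard proof
of non-differentiability rests (see \cite{B}). Identity \eqref{eq:key} extends that
idea to any order and any number of parameters. The other ingredients are known,
and we include their proofs. The argument for Lemma \ref{lem:cover} is standard and
also opens the proof of \cite[Lemma 4.9]{JS17}. Lemma \ref{lem:scaling} is the
undifferentiated case of \cite[Lemma 4.7]{JS17}. The estimate in Lemma
\ref{lem:upper} occurs in the proof of \cite[Lemma 5.1]{JS17}; we obtain it from
Leibniz's rule, as is done for Okamoto's function in \cite[Section 3]{ADKOZ}.
Koebe's theorems are used as in \cite{JS15,JS17}.
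\end{rem}

Section \ref{sec:prelim} contains the background on rational semigroups. In
Section \ref{sec:estimates} we bound the oscillation of $C$ from above and from
below, and in Section \ref{sec:proof} we read off Theorem \ref{thm:main} from these
two bounds.

\section{Preliminaries}\label{sec:prelim}

Let $I^*$ be the set of finite words over $I$, including the empty word. For
$w=w_1\dots w_k\in I^*$ we put
\[
|w|:=k,\qquad f_w:=f_{w_k}\circ\dots\circ f_{w_1},\qquad
x_w:=x_{w_1}\cdots x_{w_k},\qquad p_w:=p_{w_1}\cdots p_{w_k},
\]
where an empty composition is the identity and an empty product is $1$. Thus
$f_{uv}=f_v\circ f_u$ and $x_{uv}=x_ux_v$.

Besides the theorems of Montel and Koebe, we use only the following three facts,
which hold under our standing assumptions.
\begin{itemize}
\item[(A)] $g^{-1}(J)\subset J$ for all $g\in G$, and the repelling fixed points of
elements of $G$ are dense in $J$ (\cite[Sections 2 and 3]{HM}).
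\item[(B)] There are $c>0$ and $\lambda>1$ such that
$\|f_w'(z)\|\ge c\lambda^{|w|}$ for all $w\in I^*$ and $z\in f_w^{-1}(J)$
(\cite[Theorem 2.6]{S98}).
\item[(C)] Each $T_{\vec x}$ is continuous on $\Chat$ and locally constant on $F(G)$
(\cite[Theorem 3.15]{S11}). The map $\vec x\mapsto T_{\vec x}$ is real-analytic from
$W$ to the space of continuous functions on $\Chat$ with the supremum norm
(\cite[Theorem 3.32]{S13}, together with \cite[Propositions 3.63, 3.65]{S11}).
\end{itemize}
Fact (C) is the result on which the definition of $C_{\vec n}$ rests. It shows in
particular that each $C_{\vec n}$ is bounded.

After conjugating by a rotation of the sphere, we may assume that $\infty\in P(G)$.
Then $J$ is a compact subset of $\C$, and the spherical and Euclidean metrics are
comparable near $J$. Hence we may compute $\Hol(C,z)$, $z\in J$, in the Euclidean
metric. Also, $\|f_w'(z)\|/|f_w'(z)|$ lies between two positive constants for all
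$w\in I^*$ and $z\in f_w^{-1}(J)$, since both $z$ and $f_w(z)$ belong to $J$. We
write $D(y,r)$ for the open Euclidean disc with centre $y$ and radius $r$.

By (1) there is $R>0$ such that $D(y,2R)\cap P(G)=\varnothing$ for all $y\in J$. So
if $f_w(z)=y\in J$, then $f_w$ has a unique holomorphic right inverse $\phi$ on
$D(y,2R)$ with $\phi(y)=z$. We call such a map a \emph{branch of $f_w^{-1}$ at $y$}.
It is univalent, and it omits $\infty$ because $f_w(\infty)\in f_w(P(G))\subset P(G)$.
By (B) there is $A\ge1$ such that all branches satisfy
\begin{equation}\label{eq:contraction}
|\phi'(y)|\le A\lambda^{-|w|}\le A .
\end{equation}
Koebe's one-quarter and growth theorems give
\begin{equation}\label{eq:koebe}
D\big(\phi(y),\tfrac14r|\phi'(y)|\big)\subset\phi\big(D(y,r)\big)\subset
D\big(\phi(y),4r|\phi'(y)|\big),\qquad 0<r\le R.
\end{equation}

\begin{lem}\label{lem:cover}
For each $r>0$ there is a finite set $\mathcal U\subset I^*$ such that, for every
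$y\in J$, some $u\in\mathcal U$ satisfies $J\subset f_u(D(y,r))$.
\end{lem}

\begin{proof}
Cover $J$ by finitely many discs of radius $r/2$ centred in $J$. Every $D(y,r)$,
$y\in J$, contains one of them, so it suffices to find one word for each of these
discs. By (A), such a disc contains a repelling fixed point of some $g\in G$, and
hence an open neighbourhood $U$ of that point with $U\subset g(U)$. The open sets
$g^n(U)$ increase. The complement $E$ of their union satisfies $g^{-1}(E)\subset E$,
and it is finite by Montel's theorem. Thus each point of $E$ has exactly one preimage
under $g$, and so it is a critical value of $g$. By (1), $E$ is disjoint from $J$.
Since $J$ is compact, $J\subset g^n(U)$ for some $n$.
\end{proof}

\section{Functional Equation and Estimates}\label{sec:estimates}

In this section we estimate the oscillation of $C$ on the images of branches.
Conditioning on the first letter of $\omega$ gives the functional equation
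\begin{equation}\label{eq:functional}
T_{\vec x}=\sum_{i\in I}x_i\,T_{\vec x}\circ f_i,\qquad \vec x\in W.
\end{equation}
Near a point of $J$, all summands but one are constant. This leads to the following
scaling rule.

\begin{lem}\label{lem:scaling}
There is $\epsilon\in(0,R]$ such that, for every $w\in I^*$, every $y\in J$ and every
branch $\phi$ of $f_w^{-1}$ at $y$,
\begin{equation}\label{eq:scaling}
T_{\vec x}(\phi(a))-T_{\vec x}(\phi(b))=x_w\big(T_{\vec x}(a)-T_{\vec x}(b)\big),
\qquad a,b\in D(y,\epsilon),\ \vec x\in W.
\end{equation}
\end{lem}

\begin{proof}
By (2), the compact set $f_i^{-1}(J)$ lies in the open set $f_j^{-1}(F(G))$ if
$j\ne i$. Hence there is $\delta\in(0,R]$ such that $f_j(D(\zeta,\delta))\subset F(G)$
whenever $\zeta\in f_i^{-1}(J)$ and $j\ne i$. By (C) and \eqref{eq:functional},
\begin{equation}\label{eq:onestep}
T_{\vec x}-x_i\,T_{\vec x}\circ f_i\ \text{ is constant on }D(\zeta,\delta)
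\text{ for each }\zeta\in f_i^{-1}(J).
\end{equation}
Put $\epsilon:=\delta/(4A)$. We use induction on $|w|$, the case of the empty word
being trivial. Let $w=iw'$ with $i\in I$. Then $\phi(y)\in f_i^{-1}(J)$ by (A), and
$\phi(D(y,\epsilon))\subset D(\phi(y),\delta)$ by \eqref{eq:contraction} and
\eqref{eq:koebe}. By \eqref{eq:onestep}, the left-hand side of \eqref{eq:scaling}
equals $x_i\big(T_{\vec x}(f_i\circ\phi(a))-T_{\vec x}(f_i\circ\phi(b))\big)$. Since
$f_i\circ\phi$ is a branch of $f_{w'}^{-1}$ at $y$, the induction hypothesis gives
\eqref{eq:scaling}.
\end{proof}

From now on we fix this $\epsilon$ and a non-trivial
$C=\sum_{\vec n}\beta_{\vec n}C_{\vec n}$. Let
$N:=\max\{|\vec n|:\beta_{\vec n}\ne0\}$, where $|\vec n|=n_1+\dots+n_s$. For smooth
$h:W\to\C$ we put
\[
\Lambda(h):=\sum_{|\vec n|\le N}\beta_{\vec n}\,\partial^{\vec n}h(\vec p),
\qquad\text{so that}\qquad C(z)=\Lambda\big(\vec x\mapsto T_{\vec x}(z)\big).
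\]

\begin{lem}\label{lem:upper}
There is $K>0$ such that, for every $w\in I^*$, every $y\in J$ and every branch
$\phi$ of $f_w^{-1}$ at $y$,
\[
\diam C\big(\phi(D(y,\epsilon))\big)\le K(1+|w|)^N p_w .
\]
\end{lem}

\begin{proof}
Applying $\Lambda$ to \eqref{eq:scaling} and using Leibniz's rule, we get
\[
C(\phi(a))-C(\phi(b))=\sum_{|\vec n|\le N}\beta_{\vec n}\sum_{\vec l\le\vec n}
\binom{\vec n}{\vec l}(\partial^{\vec l}x_w)(\vec p)\,
\big(C_{\vec n-\vec l}(a)-C_{\vec n-\vec l}(b)\big).
\]
Each factor of $x_w$ is affine in $\vec x$, with partial derivatives $0$ or $\pm1$. So
$\partial^{\vec l}x_w$ is a sum of at most $(1+|w|)^{|\vec l|}$ terms, each of which
is, up to sign, $x_w$ with $|\vec l|$ factors removed. Therefore
$|(\partial^{\vec l}x_w)(\vec p)|\le(1+|w|)^N(\min_{i\in I}p_i)^{-N}p_w$ for
$|\vec l|\le N$. Since the functions $C_{\vec n-\vec l}$ are bounded, the lemma follows.
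\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:lower}
There is $\kappa>0$ such that, for every $w\in I^*$, every $y\in J$ and every branch
$\phi$ of $f_w^{-1}$ at $y$,
\[
\diam C\big(\phi(D(y,\epsilon))\big)\ge\kappa\,p_w .
\]
\end{lem}

\begin{proof}
We begin with three choices which do not depend on $w$, $y$ or $\phi$.

First, choose $\vec m$ with $|\vec m|=N$ and $\beta_{\vec m}\ne0$, and let
\[
Q(\vec x):=\frac1{\beta_{\vec m}}\prod_{i=1}^s\frac{(x_i-p_i)^{m_i}}{m_i!}.
\]
Then $\partial^{\vec m}Q(\vec p)=1/\beta_{\vec m}$, and $\partial^{\vec l}Q(\vec p)=0$
for all $\vec l\ne\vec m$. The only $\vec n\ge\vec m$ with $|\vec n|\le N$ is $\vec m$
itself, so Leibniz's rule gives
\begin{equation}\label{eq:evaluation}
\Lambda(Qh)=h(\vec p)\qquad\text{for every smooth }h:W\to\C.
\end{equation}
Every monomial in $x_1,\dots,x_s$ equals $x_v$ for some word $v$. We can thus write
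$Q=\sum_{v\in\mathcal V}c_vx_v$ with a finite set $\mathcal V\subset I^*$ and
$c_v\in\C$.

Second, distinct minimal sets are disjoint, compact and forward invariant, so
$T_{\vec p}$ equals $1$ on $L$ and $0$ on any other minimal set. By (3) and the
connectedness of $\Chat$, there is a point $a$ such that $T_{\vec p}$ is constant on no
neighbourhood of $a$. By (C), $a\in J$. Fix $b\in D(a,\epsilon/(8A))$ with
$T_{\vec p}(a)\ne T_{\vec p}(b)$.

Third, let $\mathcal U$ be the finite set given by Lemma \ref{lem:cover} for
$r=\epsilon/2$.

Now let $w$, $y$ and $\phi$ be given, and take $u\in\mathcal U$ with
$J\subset f_u(D(y,\epsilon/2))$. For each $v\in\mathcal V$ the set $f_v^{-1}(a)$ is a
non-empty subset of $J$, so there is $a_v\in D(y,\epsilon/2)$ with $f_{uv}(a_v)=a$. Let
$\gamma_v$ be the branch of $f_{uv}^{-1}$ at $a$ with $\gamma_v(a)=a_v$, and put
$b_v:=\gamma_v(b)$. By \eqref{eq:contraction} and \eqref{eq:koebe} we have
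$|b_v-a_v|<\epsilon/2$, so $a_v,b_v\in D(y,\epsilon)$. Lemma \ref{lem:scaling}, applied
to $\phi$ and then to $\gamma_v$, shows that
\[
T_{\vec x}(\phi(a_v))-T_{\vec x}(\phi(b_v))=x_v\,h(\vec x),\qquad\text{where }
h(\vec x):=x_wx_u\big(T_{\vec x}(a)-T_{\vec x}(b)\big).
\]
The function $h$ does not depend on $v$. If we multiply by $c_v$ and sum over
$v\in\mathcal V$, the right-hand side therefore becomes $Qh$. Applying $\Lambda$ and
using \eqref{eq:evaluation}, we obtain
\begin{equation}\label{eq:key}
\sum_{v\in\mathcal V}c_v\big(C(\phi(a_v))-C(\phi(b_v))\big)
=p_w\,p_u\big(T_{\vec p}(a)-T_{\vec p}(b)\big).
\end{equation}
Each difference on the left has modulus at most $\diam C(\phi(D(y,\epsilon)))$. Hence
the lemma holds with
\[
\kappa:=\frac{|T_{\vec p}(a)-T_{\vec p}(b)|\,\min_{u\in\mathcal U}p_u}
{\sum_{v\in\mathcal V}|c_v|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

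Fix $(\omega,z)\in J(\tilde f)$ and put $y_k:=f_{\omega|k}(z)$. Then $y_k\in J$, because
the set $\{(\tau,\zeta):f_{\tau|k}(\zeta)\in J\}$ is closed and contains every
$\{\tau\}\times J_\tau$. Let $\phi_k$ be the branch of $f_{\omega|k}^{-1}$ at $y_k$ with
$\phi_k(y_k)=z$, and let
\[
U_k:=\phi_k(D(y_k,\epsilon)),\qquad r_k:=|\phi_k'(y_k)|=|f_{\omega|k}'(z)|^{-1},\qquad
M:=\max_{i\in I}\max_{f_i^{-1}(J)}|f_i'|<\infty .
\]
By \eqref{eq:koebe}, \eqref{eq:contraction} and the chain rule,
\begin{equation}\label{eq:scales}
D(z,\epsilon r_k/4)\subset U_k\subset D(z,4\epsilon r_k),\qquad
r_k\le A\lambda^{-k},\qquad r_{k+1}\ge r_k/M.
\end{equation}
Lemmas \ref{lem:upper} and \ref{lem:lower} give
\begin{equation}\label{eq:twosided}
\kappa\,p_{\omega|k}\le\diam C(U_k)\le K(1+k)^Np_{\omega|k}.
\end{equation}
We have $S_k\tilde\psi(\omega,z)=\log p_{\omega|k}$ and
$S_k\tilde\varphi(\omega,z)=\log r_k+O(1)$. Since $\log r_k\to-\infty$, the right-hand
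side of \eqref{eq:main} equals
\[
\alpha:=\liminf_{k\to\infty}\frac{\log p_{\omega|k}}{\log r_k}.
\]

\subsection{Lower bound for the exponent}
Since $C$ is bounded, $\Hol(C,z)\ge0$. Let $0\le t<t'<\alpha$. For all large $k$ we have
$p_{\omega|k}\le r_k^{t'}$, and also $(1+k)^Nr_k^{t'-t}\le1$ because $r_k$ decays
exponentially. So $\diam C(U_k)\le Kr_k^t$ for large $k$, by \eqref{eq:twosided}. The
sets $U_k$ are neighbourhoods of $z$ whose diameters tend to zero. Hence for
$\zeta\in U_1\setminus\{z\}$ there is a largest $k$ with $\zeta\in U_k$, and this $k$
tends to infinity as $\zeta\to z$. Since $\zeta\notin U_{k+1}$, \eqref{eq:scales} gives
$|\zeta-z|\ge\epsilon r_k/(4M)$. For $\zeta$ close to $z$ we conclude that
\[
|C(\zeta)-C(z)|\le Kr_k^t\le K(4M/\epsilon)^t\,|\zeta-z|^t .
\]
Thus $\Hol(C,z)\ge\alpha$.

\subsection{Upper bound for the exponent}
Let $t\ge0$ and $H>0$ be such that $|C(\zeta)-C(z)|\le H|\zeta-z|^t$ for all $\zeta$
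near $z$. By \eqref{eq:twosided} and \eqref{eq:scales}, for all large $k$,
\[
\kappa\,p_{\omega|k}\le\diam C(U_k)\le2H(4\epsilon r_k)^t .
\]
Taking logarithms and dividing by $\log r_k$, which tends to $-\infty$, we get
$\alpha\ge t$. Thus $\Hol(C,z)\le\alpha$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
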